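\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\core}{\operatorname{core}}
\newcommand{\wtw}{\operatorname{wtw}}

\title{Multi-Commodity Flow Trees and Excluded Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The routing tree problem asks for a tree of degree three that carries a given
graph of demands with minimum congestion. Khuller, Raghavachari and Young
reduced it to the balanced-separator problem. The best ratios previously known
are $O(\sqrt{\log n})$ in general and $O(\log h)$ when the demand graph has no
$K_h$ minor.

This paper reduces the problem, at the loss of an absolute constant factor, to
balanced-separator problems in which only $O(h^3)$ vertices count towards the
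balance. The result is an $O(\sqrt{\log h})$-approximation in randomized
polynomial time, and an approximation within an absolute constant, independent
of $h$, in deterministic time $2^{O(h^3)}$ times a polynomial. Both algorithms
accept any graph and need not be told $h$. The same two guarantees are obtained
for weighted treewidth.
\end{abstract}

\section{Introduction}

Consider $n\ge2$ sites that must exchange traffic. The traffic is described by
a graph $G=(V,E)$ on the sites, in which the weight $w(e)$ of an edge is the
demand between its two ends. We want to connect the sites by a tree whose
busiest link carries as little traffic as possible.

In a tree there is no choice of routes. A link that has the sites $S$ on one
side and the sites $\bar S=V\setminus S$ on the other must carry
\[
 W(S,\bar S)=\sum_{\{x,y\}\in E,\ x\in S,\ y\in\bar S} w(x,y),
\]
which is called its {\em load}. We study how well the largest load can be
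approximated in terms of the largest complete minor of $G$. Throughout,
$h\ge3$ is an integer such that $G$ has no $K_h$ minor. It is not treated as a
constant, and $h=n+1$ is valid for every graph.

We consider this problem and its analogue for vertex weights.

\subsection{Routing Tree Problem}

The problem is due to Seymour and Thomas~\cite{ST}.

\begin{definition}
A {\em routing tree} for $G$ is a tree with leaf set $V$ in which all other
vertices have degree three. Its {\em congestion} is the largest load of its
edges. The least congestion of a routing tree for $G$ is written $\beta_G$, and
is also known as the weighted carving-width of $G$.
\end{definition}

Seymour and Thomas proved that computing $\beta_G$ is NP-hard, and solved the
planar case. Khuller, Raghavachari and Young~\cite{KRY} showed that a
$\lambda$-approximate balanced-separator procedure gives a routing tree of
congestion at most $4\lambda\beta_G$. Their ratio was $O(\log n)$, using the
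procedure of Leighton and Rao~\cite{LR}. It becomes $O(\sqrt{\log n})$ with
that of Arora, Rao and Vazirani~\cite{ARV}. Bonnet~\cite{Bo} recently proved
that every constant ratio is NP-hard to achieve.

Several bounds that do not depend on $n$ are known. For unit demands, the
treewidth algorithm of Feige, Hajiaghayi and Lee~\cite{FHL}, run on the line
graph, gives $O(\sqrt{\log\beta_G})$ (see~\cite{Bo}). For graphs of genus $g$,
the separators of Lee and Sidiropoulos~\cite{LS} give $O(\sqrt{\log g})$. In
terms of $h$, padded decompositions give $O(h^3)$~\cite{KPR},
$O(h)$~\cite{AGGNT} and, by the work of Conroy and Filtser~\cite{CF},
$O(\log h)$. The last padding bound is optimal.

We show that the separator procedure is needed only for instances in which
$O(h^3)$ vertices count towards the balance (Theorem~\ref{performance}). This
has two consequences (Corollary~\ref{main}).
\begin{itemize}
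\item A routing tree of congestion $O(\sqrt{\log h})\,\beta_G$ can be found in
randomized polynomial time.
\item A routing tree of congestion $O(\beta_G)$ can be found deterministically
in time $2^{O(h^3)}$ times a polynomial.
\end{itemize}
The constants and the polynomials are independent of $h$.

The first result improves $O(\log h)$ quadratically. It also implies each of
the three square-root bounds above, since one can take $h=n+1$, $h=3\beta_G+1$
and $h=O(\sqrt{g+1})$, respectively. It is asymptotically better than
$O(\sqrt{\log n})$ whenever $h=n^{o(1)}$. It does not improve the worst case as
a function of $n$ alone. In the second result, Bonnet's theorem shows that the
dependence of the time on $h$ cannot be made polynomial unless P${}={}$NP.

\subsection{Weighted Treewidth Problem}

When the weights are on the vertices, the corresponding task is to find a tree
decomposition whose heaviest bag is as light as possible. The optimum is the
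weighted treewidth $\wtw(G)$. For unit weights, the best polynomial-time ratios
known are $O(\sqrt{\log\wtw(G)})$~\cite{FHL} and $O(\log h)$~\cite{FHL,CF}.

Marx, Pilipczuk and W\k{e}grzycki~\cite{MPW} recently used the graph minor
structure theorem to find, for each fixed $h$, a decomposition of weight at
most $10^{21}\wtw(G)+d_h\max_v w(v)$. Here $d_h$ is a computable function of
$h$, and the time is polynomial when the weights are written in unary.
Subdividing the edges transfers their result to routing trees, with the largest
total demand of a site in place of $\max_v w(v)$. In both problems this
quantity can be as large as the optimum, so for weighted graphs the ratio still
depends on $h$.

We prove both of our guarantees for weighted treewidth
(Section~\ref{treewidth-sec}). In particular we remove the additive term, allow
weights in binary, and give an explicit running time.

\subsection{Main Ideas}

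Give the edges of $G$ lengths, and spread a unit of mass over its vertices. Our
first step shows that, for every $r$, either two sets of constant mass are more
than $r$ apart, or almost all the mass is within distance $3r$ of $O(h^3)$
centers. For suitable lengths the first outcome gives a cheap balanced cut. In
the second outcome we lengthen the edges used to reach the centers and try
again. If the first outcome never occurs, then in some round an optimal cut
separates very little mass from its centers. We move the mass to those centers,
tie each vertex to its center by a new edge, and call the separator procedure.

The covering statement and the resulting reduction are the contribution of this
paper. Their ingredients come from earlier work. Growing a complete minor from
shortest paths goes back to Andreae~\cite{An} and to Alon, Seymour and
Thomas~\cite{AST}, and underlies~\cite{AGGNT,CF,Le}. Deleting periodic distance
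layers is from~\cite{KPR}. The closest precedent is~\cite{LS}, which exploits
the few shortest paths that cut open a surface. The length updates are the
usual ones for multi-commodity flow~\cite{GK}, and they turn a distance
guarantee into a congestion guarantee as in R\"acke's work~\cite{Ra}. The new
edges resemble the penalty edges of Andersen and Lang~\cite{AL}. The outer
recursion is that of~\cite{KRY}.

\section{Preliminaries}

The demands are non-negative integers, given in binary and not all zero.
Auxiliary graphs may have rational weights. We identify a {\em cut} with a set
$S$ of vertices. Its {\em sides} are $S$ and $\bar S$, and its {\em weight} is
$W(S,\bar S)$. For disjoint sets $S_1,S_2$ we write $W(S_1,S_2)$ for the weight
of the edges between them, and we write $W(v)$ for the weight of the edges
at $v$.

A {\em mass function} $\mu$ assigns a non-negative rational to each vertex, and
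is extended to sets by summing. It is a {\em unit} mass function if $\mu(V)=1$.
Vertices of positive mass are {\em terminals}. A cut is {\em $b$-balanced} if
each side has mass at least $b\,\mu(V)$. We use the notion of approximation
from~\cite{KRY}.

\begin{definition}
Let $0<b\le1/3$ and $\lambda\ge1$, and let $Q$ be the least weight of a
$\frac13$-balanced cut. A $b$-balanced cut of weight at most $\lambda Q$ is a
{\em $\lambda$-approximate minimum $b$-bisector}.
\end{definition}

A procedure for finding such a cut may fail if no $\frac13$-balanced cut
exists. In what follows, a metric may give distance zero to distinct points.

\begin{lemma}\label{sweep}
Let $d$ be a metric on $V$, and let $A,A'$ be non-empty sets with
$d(A,A')\ge r>0$. A cut that separates $A$ from $A'$ and has weight at most
$\frac1r\sum_{\{u,v\}\in E}w(u,v)d(u,v)$ can be found in polynomial time.
\end{lemma}

\begin{proof}
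For $\theta$ uniform in $(0,r)$, the cut $\{v:d(A,v)\le\theta\}$ separates $A$
from $A'$, and it separates $u$ from $v$ with probability at most $d(u,v)/r$.
Take the lightest of these at most $n$ cuts.
\end{proof}

We need the following theorem of Arora, Rao and Vazirani
(\cite{ARV}, Theorem~1).

\begin{theorem}\label{arv}
There is a constant $\gamma>0$ with the following property. Let
$x_1,\dots,x_N$ be unit vectors, not necessarily distinct, such that
$d(i,j)=\|x_i-x_j\|^2$ is a metric and $\sum_{i<j}d(i,j)\ge N^2/4$. Then there
are two sets, each of at least $\gamma N$ indices, at distance at least
$\gamma/\sqrt{\log N}$. They can be found in randomized polynomial time.
\end{theorem}

Instances with few terminals are known to be easier; this is used
in~\cite{FHL}, for example. We include a proof of the form we need.

\begin{lemma}\label{few}
Consider an arbitrary weighted graph with at most $k$ terminals, $k\ge2$.
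\begin{enumerate}
\item[(i)] An $O(\sqrt{\log k})$-approximate minimum $b$-bisector can be found
in randomized polynomial time, for an absolute constant $b>0$.
\item[(ii)] A $\frac13$-balanced cut of least weight can be found in time $2^k$
times a polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
For (ii), compute a minimum cut for every $\frac13$-balanced partition of the
terminals.

For (i), scale so that $\mu(V)=1$. Make a list that contains each vertex $v$
exactly $\lfloor12k\mu(v)\rfloor$ times. Its length $N$ is between $11k$ and
$12k$. Consider the semidefinite program with a unit vector $x_v$ for each
$v\in V$ that minimizes $\sum_{\{u,v\}\in E}w(u,v)d(u,v)$, where
$d(u,v)=\|x_u-x_v\|^2$. The constraints are that $d$ is a metric and that its
sum over the pairs of list entries is at least $N^2/4$.

Each side of a $\frac13$-balanced cut holds at least $3k\ge N/4$ entries.
Giving the two sides opposite vectors therefore shows that the optimum is at
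most $4Q$. Solve the program (as usual, we suppress numerical precision) and
apply Theorem~\ref{arv} to the list. This gives two vertex sets at distance at
least $\gamma/\sqrt{\log N}$, each of mass at least
$\gamma N/(12k)\ge\gamma/2$. Now apply Lemma~\ref{sweep}.
\end{proof}

\section{Routing Tree Problem}

Fix a rational constant $0<b\le1/3$, and put
\[
 \eps=b/50,\qquad k=\lfloor h^3/\eps\rfloor+2 .
\]
Suppose that a procedure {\sc Bisect} finds a $\lambda$-approximate minimum
$b$-bisector in any graph with at most $k$ terminals. We use it to find a
routing tree whose congestion is $O(\lambda)$ times the optimum.

\subsection{Lower Bounds}

The lower bounds are those of~\cite{KRY}.

\begin{lemma}\label{lower}
Every vertex $v$ has $W(v)\le\beta_G$. Moreover, let $S\subseteq V$ carry a
unit mass function in which every vertex has mass less than $1/2$. Then $G[S]$
has a $\frac13$-balanced cut of weight at most $\beta_G$.
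\end{lemma}

\begin{proof}
In an optimal routing tree, the edge at the leaf $v$ has load $W(v)$. For the
second claim, direct each edge of this tree towards the side of larger mass,
breaking ties arbitrarily. Some vertex has no outgoing edge, and it cannot be a
leaf. Its three branches each have mass at most $1/2$, and one has mass at
least $1/3$. The vertices of $S$ in that branch form the required cut.
\end{proof}

\subsection{Reducing the Number of Terminals}

In this subsection $G$ is any connected graph with $m\ge1$ edges and no $K_h$
minor, and $\mu$ is a unit mass function on it.

\begin{definition}
A {\em clustering} is a set $D\subseteq V$ with $\mu(D)\ge1-7\eps$, together
with a map $c:D\to V$ that takes at most $h^3/\eps$ values. The vertex $c(x)$
is the {\em center} of $x$.
\end{definition}

\begin{lemma}[Covering]\label{cover}
Give the edges of $G$ positive lengths, let $d$ be the shortest-path metric,
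and let $r>0$. In polynomial time, and without knowing $h$, one can find either
\begin{enumerate}
\item[(a)] sets $A,A'$, each of mass at least $\eps$, with $d(A,A')>r$; or
\item[(b)] a clustering with $d(x,c(x))\le3r$ for all $x\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We stop as soon as we find sets as in (a), so assume that this never happens.
We will use the following observation twice.
\begin{quote}
$(*)$ If we have a family of sets at pairwise distance more than $r$, then the
sets other than a heaviest one have total mass less than $2\eps$.
\end{quote}
Indeed, suppose not, and let $M$ be the largest mass of a set. Collect sets one
at a time until their mass reaches $\eps$. It is then less than $\eps+M$, so
the remaining sets have mass at least $\eps$, and we have (a).

\medskip\noindent{\em Step 1: Growing a minor.}
For $H\subseteq V$ let $\core(H)=\{x:d(x,V\setminus H)>r\}$, with $\core(V)=V$.
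We maintain a connected set $H$ with $\mu(\core(H))>1-\eps$, and disjoint
connected sets $X_1,\dots,X_{q-1}$ outside $H$. These sets are pairwise
adjacent, each is adjacent to $H$, and together they contain all neighbors of
$H$ outside $H$. Initially $H=V$ and $q=1$.

In one iteration, choose a {\em root} $\rho_q\in H$. For each $i<q$ take a
shortest path in $G[H]$ from $\rho_q$ to a vertex adjacent to $X_i$. Let $X_q$
be the union of these paths. (If $q=1$, it is the one-vertex path $\rho_q$.)
Record the {\em domain} $H_q=H$, and let $Z=X_1\cup\dots\cup X_q$. The sets
$X_1,\dots,X_q$ form a $K_q$ minor, so $q<h$. In particular, every set that we
ever construct is a union of fewer than $h$ paths.

For each component $H'$ of $G[H\setminus X_q]$, all neighbors of $H'$ outside
$H'$ lie in $Z$. Suppose that some component has $\mu(\core(H'))>1-\eps$. Then
replace $H$ by $H'$, keep only the sets $X_i$ adjacent to $H'$, renumber them
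along with their roots and domains, and iterate. The invariant is preserved and
$H$ shrinks, so there are at most $n$ iterations.

From now on $H$, $q$, $Z$ and the $X_i$ refer to the last iteration. Thus
$\mu(\core(H'))\le1-\eps$ for every component $H'$. Also
$H\cup X_i\subseteq H_i$ for every $i$.

\medskip\noindent{\em Step 2: Most of the mass is near $Z$.}
Let $F=\{x\in H:d(x,Z)>2r\}$. The sets $F\cap H'$, over the components $H'$,
partition $F$. A path that leaves $H'$ meets $Z$, so every $x\in F\cap H'$ has
$d(x,V\setminus H')>2r$. Hence $F\cap H'$ is more than $r$ away from
$V\setminus\core(H')$. The latter set has mass at least $\eps$, so
$\mu(F\cap H')<\eps$. The sets $F\cap H'$ are also more than $r$ away from each
other, and $(*)$ gives $\mu(F)<3\eps$. Therefore
\[
 D_0=\core(H)\setminus F \quad\text{has}\quad \mu(D_0)>1-4\eps .
\]

\medskip\noindent{\em Step 3: Most of the mass lies on few levels.}
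For $x\in H_i$, let $f_i(x)$ be the distance from $\rho_i$ to $x$ in $G[H_i]$.
Call $j_i(x)=\lfloor f_i(x)/r\rfloor$ the $i$-th {\em level} of $x$. If
$x,y\in\core(H)$ and $d(x,y)\le r$, then a shortest path between them stays in
$H$, and hence in every $H_i$. So in that case
\begin{equation}\label{levels}
 |j_i(x)-j_i(y)|\le1\qquad(1\le i\le q).
\end{equation}

Let $p=\lceil q/\eps\rceil$. For each $i$ choose a residue $a_i$ such that the
vertices $x\in D_0$ with $j_i(x)\equiv a_i\pmod p$ have mass at most $1/p$, and
discard these vertices. The total mass discarded is at most $\eps$. Group the
remaining vertices of $D_0$ by the vector
\[
 \bigl(\lfloor(j_i(x)-a_i)/p\rfloor\bigr)_{1\le i\le q}.
\]
If two vertices are in different groups, then for some $i$ a discarded level
lies strictly between their $i$-th levels. By~(\ref{levels}) they are more than
$r$ apart. By $(*)$, a heaviest group $D$ has $\mu(D)>1-7\eps$. On $D$, each
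$j_i$ is confined to $p-1$ consecutive integers.

\medskip\noindent{\em Step 4: Choosing the centers.}
For $x\in D$, take a shortest path from $x$ to $Z$, and let $z(x)\in X_i$ be
its last vertex. The path has length at most $2r$. It cannot leave $H$ without
meeting $Z$, so it lies in $H\cup X_i\subseteq H_i$. Hence
$|j_i(z(x))-j_i(x)|\le2$. Among the paths that make up $X_i$, choose a path $P$
through $z(x)$, and give $x$ the label $(i,P,j_i(z(x)))$. The number of labels
is at most
\[
 qh(p+3)\le h^2(q/\eps+4)\le h^3/\eps .
\]
For each label in use, pick one vertex $x_0$ with that label, and set
$c(x)=z(x_0)$ for all $x$ with that label. The vertices $z(x)$ and $z(x_0)$ lie
on one shortest path from $\rho_i$ in $G[H_i]$, and have the same $i$-th level.
So they are within distance $r$, and $d(x,c(x))\le3r$.
\end{proof}

Next we pass from distances to cuts. Given a clustering and a cut $S$, let
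$\sigma(S)$ be the mass of those $x\in D$ that $S$ separates from $c(x)$.

\begin{lemma}\label{list}
Let $0<B\le\Lambda$. In time polynomial in the input size and in $\Lambda/B$,
one can find either
\begin{enumerate}
\item[(a)] an $\eps$-balanced cut of weight at most $8\Lambda$; or
\item[(b)] a list of clusterings such that every cut $S$ of weight at most $B$
has $\sigma(S)\le2B/\Lambda$ for at least one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
 w'(e)=w(e)+\frac Bm,\qquad r=\frac1{8\Lambda},\qquad
 \eta=\frac{Br}{m},\qquad \tau=\lceil m/\eta\rceil .
\]
We perform $\tau$ rounds, starting from $y_1(e)=1$ for all $e$. In round $t$,
let $Y_t=\sum_ey_t(e)$, and apply Lemma~\ref{cover} with the lengths
\[
 \ell_t(e)=\frac{y_t(e)}{w'(e)\,Y_t}.
\]
We have $\sum_ew(e)\ell_t(e)\le1$. So if that lemma returns sets $A,A'$, then
Lemma~\ref{sweep} gives (a).

Otherwise add the clustering $(D,c)$ to the list. Join each $x\in D$ to $c(x)$
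by a shortest path $P_x$. Let $g_t(e)\in[0,1]$ be the mass of those $x$ whose
path uses $e$. The paths have length at most $3r$, so
\begin{equation}\label{short}
 \sum_e\ell_t(e)g_t(e)\le3r .
\end{equation}
Set
\[
 u_t(e)=\frac{B\,g_t(e)}{m\,w'(e)}\in[0,1],\qquad
 y_{t+1}(e)=y_t(e)\,(1+u_t(e)).
\]
By~(\ref{short}), $Y_{t+1}\le(1+3\eta)Y_t$.

Suppose that all the rounds are completed. Since $\ln(1+u)\ge u/2$ on $[0,1]$,
every edge $e$ satisfies
\[
 \frac12\sum_{t=1}^{\tau}u_t(e)\le\ln y_{\tau+1}(e)\le\ln Y_{\tau+1}
 \le\ln m+3\eta\tau\le4\eta\tau .
\]
As $8\eta=B/(m\Lambda)$, this says that
\begin{equation}\label{average}
 \frac1\tau\sum_{t=1}^{\tau}g_t(e)\le\frac{w'(e)}{\Lambda}.
\end{equation}
Let $S$ be a cut of weight at most $B$. If $S$ separates $x$ from $c(x)$, then
$P_x$ uses an edge of the cut. So in round $t$, $\sigma(S)$ is at most the sum
of $g_t$ over the edges of the cut. These edges have total $w'$-weight at most
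$2B$. By~(\ref{average}), the average of $\sigma(S)$ over the rounds is at most
$2B/\Lambda$, which gives (b).

There are $O(m^2\Lambda/B)$ rounds. Each $g_t(e)$ is a sum of input masses, so
each $y_t(e)$ is a product of at most $\tau$ rationals of polynomial size.
\end{proof}

\begin{theorem}[Separator]\label{separator}
Suppose that we are given $B>0$, and that $G$ has a $\frac13$-balanced cut of
weight at most $B$. Then we can find an $\eps$-balanced cut of weight at most
$24\lambda B/\eps$. The number of calls to {\sc Bisect}, and the time spent
outside them, are polynomial in the input size and $\lambda$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{list} with $\Lambda=3\lambda B/\eps$. In case (a) we are done.
In case (b), build an instance $(G',\nu')$ for each clustering $(D,c)$ in the
list and each pair of vertices $a,a'$, as follows.

Obtain $G'$ from $G$ by adding an edge $\{x,c(x)\}$ of weight $\Lambda\mu(x)$
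for every $x\in D$ with $x\ne c(x)$, summing the weights of parallel edges. The
weight of a cut $S$ in $G'$ is
\begin{equation}\label{penalty}
 W(S,\bar S)+\Lambda\sigma(S).
\end{equation}
Let $\nu(v)=\mu(c^{-1}(v))$. For every set $S$,
\begin{equation}\label{move}
 |\nu(S)-\mu(S\cap D)|\le\sigma(S)=\sigma(\bar S).
\end{equation}
Obtain $\nu'$ from $\nu$ by adding mass $24\eps$ at each of $a$ and $a'$. Then
$1\le\nu'(V)\le1+48\eps$, and there are at most $k$ terminals. Call
{\sc Bisect} on $(G',\nu')$. Return any cut found that is $\eps$-balanced for
$\mu$ and has weight at most $8\Lambda$ in $G$.

It remains to show that some call finds such a cut. Let $S^*$ be the cut in the
hypothesis. Take a clustering with $\sigma(S^*)\le2B/\Lambda\le\eps$, and take
$a\in S^*$ and $a'\notin S^*$. By~(\ref{penalty}), $S^*$ has weight at most
$3B$ in $G'$. By~(\ref{move}), each of its sides has $\nu'$-mass at least
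\[
 \tfrac13-7\eps-\eps+24\eps=\tfrac13(1+48\eps),
\]
so $S^*$ is $\frac13$-balanced for $\nu'$. Hence the cut $S$ returned by this
call has weight at most $3\lambda B=\eps\Lambda$ in $G'$. By~(\ref{penalty}),
$W(S,\bar S)\le\eps\Lambda$ and $\sigma(S)\le\eps$. Each side of $S$ has
$\nu'$-mass at least $b$, and thus $\nu$-mass at least $b-48\eps$.
By~(\ref{move}), its $\mu$-mass is at least $b-49\eps=\eps$.
\end{proof}

The theorem also holds for disconnected graphs. Connect the components by
bridges of weight zero. This creates no $K_h$ minor, because $K_h$ is
2-connected for $h\ge3$.

\subsection{The Routing Tree Algorithm}

\paragraph{Discussion.}
We use the recursion of~\cite{KRY}, with Theorem~\ref{separator} supplying the
cuts. When a set $S$ is to be split, the mass of a vertex is proportional to
its demand to $\bar S$. Each part then inherits at most a $1-\eps$ fraction of
the load of $S$, and this saving pays for the new cut.

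The algorithm is shown in Fig.~\ref{algorithm}. Its parameter $B$ is a guess
for $\beta_G$. We run {\sc Build-Tree}$(V,B)$ for $B=1,2,4,\dots$, up to twice
the total demand, and keep the best tree. The root has degree two. Replacing it
by an edge between its children gives a routing tree with the same congestion.

\begin{figure}[htbp]
\begin{center}
\fbox{\parbox{0.9\textwidth}{
{\sc Build-Tree}$(S,B)$
\begin{enumerate}\setlength{\itemsep}{0pt}
\item {\bf If} $S$ has one vertex, {\bf return} that vertex.
\item Let $U(v)=W(\{v\},\bar S)$ for each $v\in S$.
\item {\bf If} some $v\in S$ has $U(v)\ge U(S)/2$, let $S_1=\{v\}$ and
$S_2=S\setminus\{v\}$.
\item {\bf Otherwise} run the algorithm of Theorem~\ref{separator} on $G[S]$,
with mass function $U/U(S)$ and bound $B$. Let $S_1,S_2$ be the sides of the
cut. If it finds no cut, abandon this value of $B$.
\item {\bf Return} a new root whose subtrees are {\sc Build-Tree}$(S_1,B)$ and
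{\sc Build-Tree}$(S_2,B)$.
\end{enumerate}}}
\end{center}
\caption{Building a routing tree for a guess $B$.}
\label{algorithm}
\end{figure}

\paragraph{Analysis.}
Every edge of the tree has load $W(S,\bar S)$ for some set $S$ that occurs in
the recursion. We bound these loads from the root downwards.

\begin{theorem}[Performance]\label{performance}
Let $G$ have no $K_h$ minor, and let {\sc Bisect} have ratio $\lambda$ on
graphs with at most $k=O(h^3)$ terminals. Then the algorithm finds a routing
tree of congestion at most $48\lambda\beta_G/\eps^2=O(\lambda)\beta_G$.
\end{theorem}

\begin{proof}
Consider the run with $\beta_G\le B<2\beta_G$, and put
$\Gamma=24\lambda B/\eps$. We show that every set $S$ in the recursion has
$W(S,\bar S)\le\Gamma/\eps$. This is trivial for $S=V$. Suppose that it holds
for $S$, so that $U(S)\le\Gamma/\eps$. The two parts of $S$ satisfy
\[
 W(S_i,\bar S_i)=U(S_i)+W(S_1,S_2).
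\]

{\em Case 1:} The split is made in Line~3. (This includes the case $U(S)=0$.)
Then $U(S_2)\le U(S_1)$, so both loads are at most $W(S_1,\bar S_1)=W(v)$. By
Lemma~\ref{lower}, this is at most $\beta_G\le\Gamma/\eps$.

{\em Case 2:} The split is made in Line~4. Every vertex has mass less than
$1/2$, so by Lemma~\ref{lower} the graph $G[S]$ has a $\frac13$-balanced cut of
weight at most $B$. It has no $K_h$ minor, so Theorem~\ref{separator} finds a
cut with $W(S_1,S_2)\le\Gamma$ and $U(S_i)\le(1-\eps)U(S)$. Both loads are at
most $(1-\eps)\Gamma/\eps+\Gamma=\Gamma/\eps$.
\end{proof}

\begin{theorem}[Running Time]\label{time}
The number of calls to {\sc Bisect}, and the time spent outside them, are
polynomial in the input size and $\lambda$. Every call has at most $n$ vertices
and at most $k$ terminals.
\end{theorem}

\begin{proof}
There are polynomially many values of $B$. Both parts of every split are
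non-empty, so each run makes at most $n-1$ splits. The bounds on time and on
terminals in Theorem~\ref{separator} and its proof hold whether or not the
guess $B$ is correct.
\end{proof}

\begin{corollary}\label{main}
Given a demand graph $G$ with no $K_h$ minor, and without knowing $h$, one can
find
\begin{enumerate}
\item[(i)] a routing tree of congestion $O(\sqrt{\log h})\,\beta_G$, with high
probability, in polynomial time;
\item[(ii)] a routing tree of congestion $O(\beta_G)$, deterministically, in
time $2^{O(h^3)}$ times a polynomial.
\end{enumerate}
The constants and the polynomials do not depend on $h$.
\end{corollary}

\begin{proof}
Use the two procedures of Lemma~\ref{few} as {\sc Bisect}. The algorithm
depends on $h$ only through the value of $\lambda$ used to set $\Lambda$. In
(ii) this value is $1$. In (i), try all integer values up to
$O(\sqrt{\log n})$ and keep the best tree. One of them is $O(\sqrt{\log h})$
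and is a valid ratio for every call. Cuts are checked before they are used, so
repeating each call makes the failure probability exponentially small.
\end{proof}

\noindent{\bf Note:}
If all edges have positive integer weights, one can take $h=3\beta_G+1$. To see
this, take a $K_t$ minor with $t\ge3$, and put mass $1/t$ on one vertex of each
branch set. The cut of Lemma~\ref{lower} has at least $t/3$ of these vertices
on each side. Pairing them across the cut gives at least $t/3$ disjoint paths
that cross it, so $t\le3\beta_G$.

\section{Weighted Treewidth Problem}
\label{treewidth-sec}

In this section $w$ assigns a positive integer, given in binary, to each
vertex. A {\em tree decomposition} is a tree whose nodes carry sets of
vertices, called bags. Every edge of $G$ must lie in a bag, and the bags that
contain any one vertex must form a non-empty subtree. Its weight is the largest
weight of a bag, and $\wtw(G)$ is the least possible weight. We may assume that
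$G$ is connected and has an edge.

A {\em vertex cut} is a partition $(L,Z,R)$ of $V$, possibly with empty parts,
that has no edge between $L$ and $R$. Its weight is $w(Z)$, and its {\em sides}
are $L\cup Z$ and $R\cup Z$. Balance and approximate bisectors are defined from
the sides as before. Lemma~\ref{cover} makes no mention of weights and is used
unchanged. We adapt the other steps in turn.

\paragraph{Rounding.}
Let $s$ be a non-negative function on $V$, and let $d$ be a metric with
$d(u,v)\le s(u)+s(v)$ on every edge. Suppose that $d(A,A')\ge r>0$. For
$\theta$ uniform in $(0,r)$, put
\[
 L=\{v:d(A,v)+s(v)<\theta\},\qquad R=\{v:d(A,v)-s(v)>\theta\},
\]
and let $Z$ be the rest. No edge joins $L$ to $R$, the set $A$ misses $R$, and
$A'$ misses $L$. A vertex $v$ is in $Z$ with probability at most $2s(v)/r$.
Trying the $O(n)$ distinct outcomes gives a vertex cut with $A$ in one side,
$A'$ in the other, and
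\begin{equation}\label{vsweep}
 w(Z)\le\frac2r\sum_vw(v)s(v).
\end{equation}

\paragraph{Few terminals.}
Lemma~\ref{few} holds for vertex cuts, with any non-negative rational weights.
For (ii), try the at most $3^k$ balanced assignments of the terminals to $L$,
$Z$ and $R$. Complete each one, where possible, by a minimum vertex cut.

For (i), keep the vectors and constraints of the semidefinite program. Add
variables $s(v)\ge0$ with $d(u,v)\le s(u)+s(v)$ on every edge, and minimize
$\sum_vw(v)s(v)$. If the program is feasible, round it by Theorem~\ref{arv}
and~(\ref{vsweep}). Return the lightest among this cut and the
$\frac13$-balanced cuts $(\emptyset,\{v\},V\setminus\{v\})$ with
$\mu(v)\ge1/3$.

To analyze this, let $(L,Z,R)$ be a $\frac13$-balanced vertex cut of least
weight $Q$. If a vertex of $Z$ has mass at least $1/3$, then one of the
single-vertex cuts has weight at most $Q$. Otherwise start from $S=L$, which
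has mass at most $2/3$, and add vertices of $Z$ until $\mu(S)\ge1/3$. We still
have $\mu(S)\le2/3$. Give $S$ and $\bar S$ opposite vectors, and let $s$ be $4$
on $Z$ and $0$ elsewhere. This solution is feasible and has value $4Q$. So the
rounded cut has weight $O(\sqrt{\log k})\,Q$, and it is balanced as in
Lemma~\ref{few}.

\paragraph{The reduction.}
Let {\sc Bisect} now be a procedure for vertex cuts, with $b$, $\lambda$,
$\eps$ and $k$ as before.

\begin{lemma}\label{vseparator}
Let $\mu$ be a unit mass function. Given $B>0$ such that $G$ has a
$\frac13$-balanced vertex cut of weight at most $B$, we can find an
$\eps$-balanced vertex cut of weight at most $80\lambda B/\eps$, within the
resource bounds of Theorem~\ref{separator}.
\end{lemma}

\begin{proof}
Let $\Lambda=5\lambda B/\eps$. Run the rounds of Lemma~\ref{list} with vertices
in place of edges and $n$ in place of $m$. When Lemma~\ref{cover} is applied,
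the edge $\{u,v\}$ has length $\ell_t(u)+\ell_t(v)$. If that lemma returns sets
$A,A'$, then~(\ref{vsweep}) with $s=\ell_t$ gives an $\eps$-balanced vertex cut
of weight at most $16\Lambda$, as required.

Otherwise let $g_t(v)$ be the mass of those $x\in D$ with $x\ne c(x)$ and
$v\in P_x$. On a path with at least one edge, the sum of $\ell_t$ over the
vertices is at most the length of the path. So~(\ref{short}) holds, and the
same calculation gives~(\ref{average}) for every vertex. Let $(L,Z,R)$ be the
cut in the hypothesis. Summing~(\ref{average}) over $Z$ shows that, in some
round, the set
\[
 M=\{x\in D: x\ne c(x)\text{ and }P_x\text{ meets }Z\}
\]
has mass at most $2B/\Lambda\le\eps$.

For each clustering build $G'$ as follows. For every $x\in D$ with $x\ne c(x)$,
add a vertex $e_x$ of weight $\Lambda\mu(x)$ and mass zero, adjacent to $x$ and
$c(x)$. Also add $\Lambda\mu(x)$ to the weight of $c(x)$. For all $a,a'\in V$,
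possibly equal, define $\nu$ and $\nu'$ as in Theorem~\ref{separator} and call
{\sc Bisect} on $(G',\nu')$. Restrict the resulting cuts to $V$, and return one
that meets the requirements of the lemma.

Consider the round identified above, with $a\in L\cup Z$ and $a'\in R\cup Z$.
Extend $(L,Z,R)$ to $G'$ by putting $e_x$ in $Z$ when $x\in M$. Every other
$e_x$ has both neighbors in $L$ or both in $R$, and joins them. If $x\ne c(x)$
and $c(x)\in Z$, then $x\in M$. So the extended cut has weight at most
$B+2\Lambda\mu(M)\le5B$. A side that contains a vertex $x\in D\setminus M$ also
contains $c(x)$. Hence each side has $\nu$-mass at least $1/3-8\eps$, and as
before the cut is $\frac13$-balanced for $\nu'$.

This call therefore returns a cut $(L',Z',R')$ of weight at most
$5\lambda B=\eps\Lambda$, whose sides have $\nu$-mass at least $b-48\eps$. If a
side contains $c(x)$ but not $x$, then $Z'$ contains $e_x$ or $c(x)$. Each such
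$x$ contributes its own term $\Lambda\mu(x)$ to the weight of $Z'$, so these
vertices have total mass at most $\eps$. Both sides therefore have $\mu$-mass
at least $b-49\eps=\eps$.
\end{proof}

\paragraph{The decomposition.}
We finish with the standard recursion of Robertson and Seymour~\cite{RS}. By
trying powers of two we may assume that $\wtw(G)\le B<2\wtw(G)$. For any unit
mass function, an optimal decomposition has a bag whose removal leaves
components of mass at most $1/2$. These components can be divided into two
groups, each of mass at most $2/3$. So the hypothesis of
Lemma~\ref{vseparator} holds for every unit mass function on $G$. Put
$\Gamma=80\lambda B/\eps$.

A subproblem is a connected set $C$ whose set $X$ of outside neighbors has
$w(X)\le2\Gamma/\eps$. We begin with $C=V$. If $X$ is empty, let
$(L,Z,R)=(V,\emptyset,\emptyset)$. Otherwise obtain $(L,Z,R)$ by applying
Lemma~\ref{vseparator} to $G$, with mass $w(x)/w(X)$ on each $x\in X$. Choose
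any $v\in C$ and create the bag
\[
 X\cup(Z\cap C)\cup\{v\}.
\]
Recurse on each component $C'$ of $G[C\setminus(Z\cup\{v\})]$, and attach the
resulting trees below this bag. The outside neighbors of each $C'$ lie in the
bag, so the result is a tree decomposition. It has at most $n$ bags.

Each $C'$ lies in $L$ or in $R$, say in $L$. Its outside neighbors then lie in
$(X\cap L)\cup Z\cup\{v\}$. Since $w(v)\le B\le\Gamma$, they have weight at
most
\[
 (1-\eps)\frac{2\Gamma}{\eps}+2\Gamma=\frac{2\Gamma}{\eps},
\]
so $C'$ is a valid subproblem. Every bag has weight at most
$2\Gamma/\eps+2\Gamma=O(\lambda)\wtw(G)$. Choosing $\lambda$ as in
Corollary~\ref{main} proves the following.

\begin{theorem}
Given a vertex-weighted graph $G$ with no $K_h$ minor, and without knowing $h$,
one can find a tree decomposition of weight $O(\sqrt{\log h})\wtw(G)$, with
high probability, in polynomial time. One of weight $O(\wtw(G))$ can be found
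deterministically in time $2^{O(h^3)}$ times a polynomial. The constants and
the polynomials do not depend on $h$.
\end{theorem}

It remains open how far the exponent $h^3$ can be lowered. Any improvement of
the polynomial-time ratio to $o(\sqrt{\log h})$ would give the ratio
$o(\sqrt{\log n})$ on all graphs. In the other direction,
Theorem~\ref{performance} turns any $o(\sqrt{\log k})$-approximate bisector
procedure for $k$ terminals into such an improvement for routing trees.

\end{document}
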